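\documentclass[10pt]{article}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\def\RR{\mathbb{R}} \def\ZZ{\mathbb{Z}} \def\QQ{\mathbb{Q}}
\def\cC{\mathcal{C}} \def\cD{\mathcal{D}} \def\cH{\mathcal{H}}
\def\bZ{\mathbf{Z}} \def\bR{\mathbf{R}} \def\ff{\mathbf{f}}
\def\<{\langle} \def\>{\rangle}
\def\hf{\tfrac{1}{2}}

\begin{document}

\title{Secondary terms of every order in the higher moments of\\ quadratic character sums over $\QQ$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent For $r\ge 4$, the $r$-th moment of quadratic Dirichlet $L$-functions is conjectured to contain a term of size $X^{\frac12+\frac1{2k}}$ for every $k\ge1$. We prove the corresponding expansion, to all orders and unconditionally, for products of $r$ smoothed character sums of lengths $X^{\nu_i}$ with $\sum\nu_i(1-\nu_i)<1$. Moduli with a square factor carry the correction weights of a Weyl group multiple Dirichlet series. For the fourth moment, only the point $\nu_1=\dots=\nu_4=\frac12$ is excluded. Every predicted term occurs. As a consequence, the twisted moments over square-free moduli admit no finite expansion with a uniform square-root error.
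\end{abstract}

\section{Introduction}

{\bf Statement of the main results.} Fix $r\ge4$. Write $\chi_m=\left(\frac{m}{\cdot}\right)$ for the Jacobi symbol on odd positive integers, and put $s=(s_0,u)$ with $u=(s_1,\dots,s_r)$. We study the series
\begin{equation}\label{Z}
Z(s)=\sum_{d=d_0d_1^2}\frac{P_d(u)\prod_{i=1}^rL(\hf+s_i,\chi_{2d_0})}{d^{\frac12+s_0}}
=\sum_{d,\,n}\frac{\chi_2(n_1\cdots n_r)H(n,d)}{d^{\frac12+s_0}\,n_1^{\frac12+s_1}\cdots n_r^{\frac12+s_r}}.
\end{equation}
All summation variables are odd and positive, and $d_0$ is square-free. For square-free $d$ we have $P_d=1$ and $H(n,d)=\chi_d(n_1\cdots n_r)$. For other $d$, the Dirichlet polynomials $P_d$ are corrections which give $Z$ a group of functional equations. Our results hold for any \emph{admissible} system of corrections. This notion is defined, and a system is constructed, in Section \ref{Properties}.

The group in question is the infinite Weyl group of the star with center $0$ and leaves $1,\dots,r$. Let $\Phi_k$, for $k\ge1$, be the finite, non-empty set of its real roots $\beta=k\alpha_0+\beta_1\alpha_1+\dots+\beta_r\alpha_r$. We regard $\beta$ as the linear form $ks_0+\sum\beta_is_i$, and let
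\[
s_\beta(u)=\frac1{2k}-\frac1k\sum_{i=1}^r\beta_is_i
\]
be the value of $s_0$ at which $\beta(s)=\frac12$. Finally, put $\rho=\frac12\sqrt{r-4}$, $\tau(s)=s_0+\frac12(s_1+\dots+s_r)$, and
\[
\cC=\big\{v\in\RR^{r+1}:\ \tau(v)>\rho\,(v_1^2+\dots+v_r^2)^{1/2}\big\}.
\]

\begin{thm}\label{A} --- The function $Z(s)$ continues meromorphically to a convex tube domain which meets every hyperplane $\beta(s)=\frac12$, $\beta\in\Phi_k$, $k\ge1$. Its only singularities there are simple poles along these hyperplanes. Each residue
\[
R_\beta(u)=\underset{s_0=s_\beta(u)}{\mathrm{Res}}\,Z(s)
\]
is not identically zero, and continues meromorphically to all $u$ with $\Re(s_\beta(u),u)\in\cC$. For every entire function $F$, the sum $\sum_{\beta\in\Phi_k}F(s_\beta(u),u)R_\beta(u)$ is holomorphic in a neighborhood of $\Re(u)=0$.
\end{thm}

Thus the conjectured terms are well defined on the critical line, where $Z$ itself is not known to continue far enough to see them. Our main result is that they give the correct asymptotics. For $V\in C_c^\infty((0,\infty)^{r+1})$ and $\nu\in[0,1]^r$, set
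\[
S(X,\nu)=\sum_{d,\,n}\frac{\chi_2(n_1\cdots n_r)H(n,d)}{\sqrt{n_1\cdots n_r}}\,V\Big(\frac dX,\frac{n_1}{X^{\nu_1}},\dots,\frac{n_r}{X^{\nu_r}}\Big).
\]
With $\widehat V(s)=\int V(y)\,y_0^{1/2}\prod_{j=0}^r y_j^{s_j-1}\,dy$, the term predicted by the roots in $\Phi_k$ is
\[
T_k(X,\nu)=\frac{X^{\frac12+\frac1{2k}}}{(2\pi i)^r}\int_{\Re(u)=0}\ \sum_{\beta\in\Phi_k}R_\beta(u)\,\widehat V(s_\beta(u),u)\,X^{\sum_i(\nu_i-\beta_i/k)s_i}\,du .
\]

\begin{thm}\label{B} --- Let $K\ge1$ and $\eta,\varepsilon>0$. Uniformly for $X\ge1$ and $\nu\in[0,1]^r$ with
\begin{equation}\label{range}
\sum_{i=1}^r\nu_i(1-\nu_i)\le1-\eta,
\end{equation}
we have
\[
S(X,\nu)=\sum_{k=1}^KT_k(X,\nu)+O\big(X^{\frac12+\frac1{2K+2}+\varepsilon}\big).
\]
This remains true if any of the sums with $\nu_i=\frac12$ is replaced by the central value, that is, if $s_i$ is set to $0$ and the $i$-th variable of $V$ is omitted. Moreover, if $\beta\in\Phi_k$ and $\nu_i=\beta_i/k$, then \eqref{range} holds with $\eta=k^{-2}$, and for suitable $V$ we have $S(X,\nu)=cX^{\frac12+\frac1{2k}}+O(X^{\frac12})$ with $c\ne0$.
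\end{thm}

When $r=4$, condition \eqref{range} reads $\sum(\nu_i-\frac12)^2\ge\eta$. For example, the theorem evaluates the corrected average of $L(\frac12,\chi_{2d})^3$ times a character sum of length $X^\nu$, for any $\nu\ne\frac12$, with error $O(X^{\frac12+\varepsilon})$.

Our last result concerns square-free $d$, with no corrections. For odd $\ell$ with square-free part $\ell_0$, let
\[
Z^*(s;\ell)=\sum_{d\ \text{odd, square-free}}\chi_{2d}(\ell)\prod_{i=1}^rL(\hf+s_i,\chi_{2d})\,d^{-\frac12-s_0}.
\]

\begin{thm}\label{C} --- Let $\theta>0$, and let $\Pi(s)$ be a polynomial. Suppose that, for all odd $\ell$ and all $u\in i\RR^r$, the function $\Pi(s)Z^*(s;\ell)$ continues holomorphically to $\Re(s_0)>\theta$ and is $O_\varepsilon\big(\ell_0^{1/2}\ell^\varepsilon(1+|s|)^A\big)$ there, for some fixed $A$. Then $\beta(s)-\frac12$ divides $\Pi$ for every $\beta\in\Phi_k$ with $\frac1{2k}>\theta$. In particular, no non-zero $\Pi$ has this property for all $\theta>0$.
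\end{thm}

These results fall short of the moment conjecture. The central values require the lengths $\nu_1=\dots=\nu_r=\frac12$, which violate \eqref{range}. Nor can we remove the corrections in Theorem \ref{B}, because a sieve shortens the sum over $d$ and so leaves the range \eqref{range}.

\vskip5pt
{\bf Relation to previous work.} The main term of the $r$-th moment was conjectured in \cite{CFKRS}. Diaconu, Goldfeld and Hoffstein \cite{DGH} predicted the further terms $X^{\frac12+\frac1{2k}}$, and Diaconu and Twiss \cite{DT} described them, conditionally, as residues at real roots. Diaconu and Whitehead \cite{DW} proved that the term $X^{3/4}$ is present in the third moment over $\QQ$, and expressed the expectation that the fourth moment has infinitely many secondary terms. To our knowledge, no term with $k\ge3$ has previously been exhibited over a number field.

For $r=4$, Shen and Stucky \cite{SS} obtained the four leading powers of $\log X$ in the main term. Conrey and Rodgers \cite{CR} and \v Cech \cite{Ce} treated square-free $d$ and Dirichlet polynomials of total length $N<X^2$, with error $N^{1/4}X^{1/2+\varepsilon}$ in \cite{Ce}. For $r\ge5$ their range is wider than ours but requires the Lindel\"of hypothesis. Their formulas contain no term with $k\ge2$.

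Over $\mathbb F_q(T)$, the main term of every moment is known for large $q$ \cite{BDPW,MPPRW}. The closest precedent for the present paper is the work of Diaconu, Pa\c sol and Popa \cite{DPP}, building on \cite{BD}. They prove the full expansion of the corrected fourth moment over $\mathbb F_q(T)$, and they express the residue of the analogous series over $\QQ$ as an infinite product of zeta functions. Residues in finite type are computed in \cite{DIPP}.

The tools of Section \ref{Properties} are essentially known. The averaging construction is due to Chinta and Gunnells \cite{CG}, and was extended to Kac--Moody root systems in \cite{BD,LZ}; compare also \cite{PW}. The recursion for local coefficients is used by Whitehead \cite{Wh}. Continuation by functional equations and convexity follows \cite{DGH,LZ}. What is new is the control of the residues, for all $r$, far outside the known domain of $Z$, and the use we make of it.

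\vskip5pt
{\bf Overview of the argument.} Section \ref{Properties} continues $Z$ to a region containing the distant part of every ray in $\cC$. Condition \eqref{range} says exactly that $X^{s_0+\sum\nu_is_i}$ decays along some such ray. We can therefore evaluate $S(X,\nu)$ far from the critical line, as a finite sum of integrals of residues. The problem is to bring these integrals back to $\Re(u)=0$.

Section \ref{Residues} shows that nothing obstructs this. The residues are Euler products, and their continuation could a priori acquire poles from imaginary roots or from zeros of $\zeta$. Proposition \ref{key} rules out both, by following the local functional equations along a carefully chosen path. The poles that remain lie on reflecting hyperplanes and cancel in pairs. Section \ref{Proofs} moves the contours and proves the theorems.

\begin{rem}
Proposition \ref{key} identifies the values of $\zeta$ inside the critical strip which enter $T_k$. Consider the point $s=(\frac12,-\frac14,-\frac14,-\frac14)$ for three leaves. The forms $\gamma$ of that proposition are then the three $2\alpha_i$, the three $\alpha_i+\alpha_l$, and $2(\alpha_0+\alpha_1+\alpha_2+\alpha_3)$. They account for the factor $\zeta(\frac12)^7$ in \cite{DW}.
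\end{rem}

\section{Properties of Multiple Dirichlet Series}\label{Properties}

{\bf The root system.} For $\lambda=\sum\lambda_j\alpha_j$, put $|\lambda|=\sum|\lambda_j|$ and $\lambda(s)=\sum\lambda_js_j$. Let $m_0(\lambda)=\lambda_1+\dots+\lambda_r$, and $m_i(\lambda)=\lambda_0$ for a leaf $i$. The invariant form is given by $\<\lambda,\alpha_j\>=2\lambda_j-m_j(\lambda)$, and $W$ is generated by the reflections $\sigma_j\lambda=\lambda-\<\lambda,\alpha_j\>\alpha_j$. On points, $\sigma_j$ negates $s_j$ and adds $s_j$ to the neighboring coordinates. Let $\Phi=W\alpha_0$ be the set of real roots, and $C=\{v:v_j>0\text{ for all }j\}$ the open chamber. We use standard facts about Weyl groups from \cite{Kac}. We have
\[
Q(\lambda):=\hf\<\lambda,\lambda\>=\sum_{i=1}^r\big(\lambda_i-\hf\lambda_0\big)^2-\rho^2\lambda_0^2,\qquad
\lambda(s)=\lambda_0\tau(s)+\sum_{i=1}^r\big(\lambda_i-\hf\lambda_0\big)s_i .
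\]
The Cauchy--Schwarz inequality gives two facts.
\begin{itemize}
\item[(C1)] $\cC$ is the set where all real $\lambda$ with $\lambda_0>0$ and $Q(\lambda)\le0$ are positive. It is convex and $W$-stable. A non-zero $\lambda$ with $Q(\lambda)\le0$ does not vanish on $\cC$.
\item[(C2)] If $\lambda_0\ge0$ and $Q(\lambda)\le4$, then $\lambda(v)\ge c|\lambda|-O(1)$ with $c>0$, locally uniformly for $v\in\cC$.
\end{itemize}
By (C2), every point of $\cC$ is $W$-equivalent to a point of $\overline C$. The vectors $\delta=2\alpha_0+(\text{four distinct leaves})$ satisfy $Q(\delta)=0$, so they are positive on $\cC$. Hence, for $v\in\overline C\cap\cC$, the set $J(v)=\{j:v_j=0\}$ is of finite type. The roots $\alpha_0+m\delta$ and $m\delta-\alpha_i$, with $i$ a leaf of $\delta$, show that every $\Phi_k$ is non-empty.

We write $T(B)$ for the tube over a real set $B$. A function is \emph{moderate} on $T(B)$ if it is holomorphic and polynomially bounded over compact subsets of $B$. By Bochner's theorem, a moderate function over a connected open set extends moderately over its convex hull; see \cite[Section 2]{Ce}. We also use the following consequence of Cauchy's formula: if $h$ is holomorphic and its product with a fixed non-zero polynomial is $O(M)$ on a ball of fixed radius, then $h=O(M)$ at the center.

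\vskip5pt
{\bf Local factors.} For an odd prime $p$, put $t=p^{-1/2}$ and $x_j=p^{-s_j}$. Consider a power series $f_p=\sum_{\lambda\ge0}c_\lambda x^\lambda$ with no terms in which $\lambda_0$ and $m_0(\lambda)$ are both odd. We split it into the row vector $\ff=(f^{(0)},f^{(1)},f^{(2)})$ of terms with both even, with $\lambda_0$ odd, and with $m_0(\lambda)$ odd. For a leaf $i$, let
\[
M_i(x)=\frac1{1-t^2x^{-2}}\begin{pmatrix}1-t^2&0&t/x-tx\\0&x-t^2/x&0\\t/x-tx&0&1-t^2\end{pmatrix},
\]
and let $M_0(x)$ be the same matrix with the last two coordinates interchanged. A system $(f_p)$ of such series is \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[(A1)] $f_p$ has constant term $1$ and is symmetric in $x_1,\dots,x_r$.
\item[(A2)] $f_p$ converges absolutely over a neighborhood of $\overline C\cap\cC$, continues meromorphically to $T(\cC)$, and satisfies $\ff(\sigma_js)=\ff(s)M_j(x_j)$ for all $j$.
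\item[(A3)] For each $v\in\overline C\cap\cC$, the sum of $|c_\lambda|p^{-\lambda(v)}$ over even $|\lambda|\ge2$ is $O_v(t^2)$, and the sum over odd $|\lambda|\ge3$ is $O_v(t^3)$.
\end{itemize}
To unpack (A2), fix all coordinates of $\lambda$ except $\lambda_j$, put $m=m_j(\lambda)$, and let $F(x)=\sum_{\lambda_j}c_\lambda x^{\lambda_j}$. Then
\begin{equation}\label{slice}
(1-tx)F(x)=x^m(1-t/x)F(1/x)\quad(m\text{ even}),\qquad F(x)=x^{m-1}F(1/x)\quad(m\text{ odd}),
\end{equation}
and both sides are polynomials. In particular, the part of $f_p$ of degree at most one in $x_0$ is $\prod_{i\ge1}(1-tx_i)^{-1}+tx_0$.

\begin{lem} --- Admissible systems exist.
\end{lem}

\begin{proof}
The rule $(\mathbf F|\sigma_j)(s)=\mathbf F(\sigma_js)M_j(1/x_j)$ defines the action of $W$ from \cite{CG,LZ}. Indeed, $M_j(x)M_j(1/x)=1$, the leaf matrices commute, and $M_0(x)M_1(xy)M_0(y)=M_1(y)M_0(xy)M_1(x)$. Let $\mathcal F$ be the set of $\mu\ge0$ with $\<\mu,\alpha_j\>\le0$ for all $j$. For $\mu\in\mathcal F$ of one of our three parities, view $x^\mu$ as a row vector and set
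\[
\mathbf B_\mu=\prod_{\alpha\in\Phi,\ \alpha>0}(1-x^{2\alpha})^{-1}\sum_{w\in W}(-1)^{\ell(w)}\Big(\prod_{\alpha>0,\ w\alpha<0}x^{2\alpha}\Big)\,(x^\mu|w).
\]
The term indexed by $w$ is $\pm x^{w^{-1}\mu}$, where $w^{-1}\mu\ge\mu$, times a product of $\ell(w)$ matrices $x^{2\alpha}M_j(x^{-\alpha})$ with distinct $\alpha>0$. Their entries are divisible by $x^\alpha$ and have denominator $1-t^2x^{2\alpha}$. By (C2), the terms decay faster than exponentially in $\ell(w)$, so $\mathbf B_\mu$ is meromorphic on $T(\cC)$. The sum $\mathbf N$ over $w$ satisfies $\mathbf N=-x_j^2\,\mathbf N|\sigma_j$, so it vanishes at $x_j=\pm1$. It follows that $\mathbf B_\mu$ is invariant and has no poles near $\overline C\cap\cC$. Thus it satisfies (A2), and it equals $x^\mu$ plus higher terms with coefficients in $\ZZ[t]$.

For $L\ge0$, take the unique $\ZZ[t]$-linear combination of the $\mathbf B_\mu$, $|\mu|\le L$, with $c_0=1$ and with $c_\mu=0$ for all $\mu\in\mathcal F$, $0<|\mu|\le L$. By uniqueness it satisfies (A1). Cauchy's estimate on $|x_j|=\frac12$ gives $|c_\mu|\le A_L2^{|\mu|}$, uniformly in $p$. We define $f_p$ by choosing $L=L_p\to\infty$ so slowly that $A_{L_p}\le p$ for large $p$.

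It remains to check (A3) for large $p$. When $\<\lambda,\alpha_j\>>0$, equation \eqref{slice} gives
\[
c_\lambda=t\,c_{\lambda-\alpha_j}+c_{\sigma_j\lambda}-t\,c_{\sigma_j\lambda-\alpha_j}\quad(m_j(\lambda)\text{ even}),\qquad c_\lambda=c_{\sigma_j\lambda-\alpha_j}\quad(m_j(\lambda)\text{ odd}).
\]
Iterating, we write $c_\lambda$ as a sum of at most $3^{|\lambda|}$ terms $\pm t^ac_\mu$, with $\mu\in\mathcal F$ and $\mu\le\lambda$. Let $J=J(v)$, and let $\|\lambda\|$ be the $\sqrt Q$-length of the orthogonal projection of $\lambda$ to the span of the $\alpha_j$, $j\in J$. A step with $j\in J$ can decrease $\|\lambda\|$ only if it is $\lambda\mapsto\lambda-\alpha_j$. The decrease is then at most $1$, and the step carries a factor $t$. A step with $j\notin J$ changes $\|\lambda\|$ by at most a constant times the decrease in $\lambda_j$. Since $Q(\mu)\le0$, we also have $|\mu|\ll\mu(v)\le\lambda(v)$. Therefore $|\lambda|\ll_va+\lambda(v)$, that is,
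\[
t^ap^{-\lambda(v)}\le p^{-c|\lambda|}\qquad\text{for some }c=c(v)>0.
\]
The non-zero terms with $\mu\ne0$ have $|\lambda|>L_p$, so they contribute $O(p^{-2})$ in total. If $\mu=0$, then $a\equiv|\lambda|\pmod 2$. Moreover, $0$ is reached only from a simple root, and no step without a factor $t$ ends at $0$ or at a simple root. Hence $a\ge2$ when $|\lambda|\ge2$, and (A3) follows.
\end{proof}

\vskip5pt
{\bf Functional equations and analytic continuation.} Fix an admissible system. Put $H(p^{\lambda_1},\dots,p^{\lambda_r},p^{\lambda_0})=c_\lambda p^{|\lambda|/2}$, and extend $H$ by the usual rule: for coprime tuples $(n,d)$ and $(n',d')$,
\[
H(nn',dd')=H(n,d)H(n',d')\,\chi_d(n_1'\cdots n_r')\,\chi_{d'}(n_1\cdots n_r).
\]
By (A3), $H$ is polynomially bounded. For $a,b\in\{\pm1,\pm2\}$, let $(a,b)_\infty$ be $-1$ if both are negative and $1$ otherwise. We write $\bZ(s)$ for the column vector of the sixteen series
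\[
Z(s;a,b)=(a,b)_\infty\sum_{d,\,n}H(n,d)\chi_a(n_1\cdots n_r)\chi_b(d)\,d^{-\frac12-s_0}\prod_{i=1}^rn_i^{-\frac12-s_i}.
\]
The series \eqref{Z} is $Z(s;2,1)$.

For square-free $m$ with positive odd part $m'$, the $L$-function of $\chi_m$, summed over odd integers, satisfies $L(\hf+\xi)=m'^{-\xi}G(\xi,m)L(\hf-\xi)$. Here $G(\xi,m)=G_{\mathrm{sgn}\,m}(\xi)E(\xi,m)$, where
\[
G_\pm(\xi)=2(2\pi)^{\xi-\frac12}\Gamma(\hf-\xi)\sin\big(\tfrac\pi4\pm\tfrac{\pi\xi}2\big),\qquad
E(\xi,m)=\begin{cases}8^{-\xi}&m\text{ even},\\4^{-\xi}&m\equiv3\ (4),\\[2pt]\dfrac{1-\chi_2(|m|)2^{-1/2-\xi}}{1-\chi_2(|m|)2^{-1/2+\xi}}&m\equiv1\ (4).\end{cases}
\]
The sum over any one variable in $Z(s;a,b)$ is such an $L$-function times a Dirichlet polynomial. So, for some constant $A$, the function $(s_j-\hf)\bZ(s)$ is moderate over the set
\[
\cD_j=\{v:\ v_j>-1,\ v_l>A\text{ for }l\ne j\}.
\]
By \eqref{slice}, applying $\sigma_i$, for a leaf $i$, produces the factor $G(s_i,ad)$. Applying $\sigma_0$ produces $G(s_0,bn^*)$, where $n^*=\pm n_1\cdots n_r\equiv1\pmod4$. We expand these factors in characters of $d$, respectively $n_1\cdots n_r$, modulo $8$, and obtain
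\begin{equation}\label{fe}
\bZ(s)=\Psi_j(s_j)\,\bZ(\sigma_js).
\end{equation}
The matrices $\Psi_j(\xi)$ are moderate for $\Re(\xi)<\frac12$, and $\Psi_j(0)=1$. The vector $\bZ$ is also symmetric in $s_1,\dots,s_r$.

Now let $C=C_0,C_1,\dots,C_m=wC$ be a gallery, that is, a sequence of adjacent chambers. Iterating \eqref{fe} leads to
\begin{equation}\label{gallery}
\bZ(s)=\Psi(s)\,\bZ(w^{-1}s),\qquad\Psi(s)=\Psi_{j_1}(\alpha^{(1)}(s))\cdots\Psi_{j_m}(\alpha^{(m)}(s)).
\end{equation}
Here the root $\alpha^{(i)}$ is positive on $C_{i-1}$ and negative on $C_i$. We call these roots the \emph{arguments} of the gallery.

\begin{prop}\label{cont} --- There is a convex, $W$-stable, open set $\cD$ which contains $\xi v$ for every $v\in\cC$ and all large $\xi$, and over which $\bZ$ continues meromorphically and satisfies \eqref{gallery}. Over any relatively compact open subset of $\cD$, it becomes moderate after multiplication by finitely many distinct factors $\beta(s)-\frac12$, with $\beta\in\Phi$ positive.
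\end{prop}

\begin{proof}
Let $O=\{v:v_j>A+1\text{ for all }j\}$, fix $v^*\in O$, and let $\cD$ be the convex hull of $WO$. Choose a spanning tree of the Cayley graph of $W$ whose paths from $1$ are reduced words. Define $\bZ$ over $wO$ by \eqref{gallery}, using the path in the tree. All arguments are negative on $wO$, so this function is moderate.

For an edge from $w$ to a longer element $w\sigma_j$, take a thin neighborhood of the segment from $wv^*$ to $w\sigma_jv^*$. The segment crosses only the wall of the positive root $\beta=w\alpha_j$. We use the formula for $w$ where $\beta>-1$, and the formula for $w\sigma_j$ where $\beta<-\frac12$. They agree on the overlap by \eqref{fe}, and the only possible pole is a simple one at $\beta(s)=\frac12$. Bochner's theorem, applied to larger and larger finite subtrees, gives the continuation. The functional equations persist.

Finally, let $v\in\overline C\cap\cC$, and let $v'$ be the average of $v^*$ over the finite stabilizer of $v$. For large $\xi$, the point $\xi v-v'$ lies in $\overline C$ and is fixed by this stabilizer. So $\xi v$ is an average of translates of $v^*+\xi v-v'\in O$.
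\end{proof}

By convexity, $\cD+\cC\subset\cD$. The component $Z$ has no pole along $s_i=\frac12$ for a leaf $i$, because $\chi_{2d_0}$ is never principal.

\section{The Residues}\label{Residues}

{\bf Walls and mirrors.} For $\beta\in\Phi$, put $\cH_\beta=\{v\in\cC:\beta(v)=\frac12\}$. Let $\bR_\beta$ be the restriction of $(\beta(s)-\frac12)\bZ(s)$ to the hyperplane $\beta(s)=\frac12$. It is defined at first over $\cH_\beta\cap\cD$, and it vanishes if $\beta<0$. Tubes over subsets of $\cH_\beta$ are understood inside this complex hyperplane.

For $v\in\cH_\beta$, let $\bar v\in\cC$ be the midpoint of $v$ and its reflection in $\beta$. Thus
\begin{equation}\label{bar}
\lambda(\bar v)=\lambda(v)-\tfrac14\<\lambda,\beta\>.
\end{equation}
Let $\Gamma$ be the union of the $W$-orbits of the vectors $2\alpha_i$ and $\alpha_i+\alpha_l$, for distinct leaves $i,l$. It contains $2\Phi$ and all $\alpha_i-\alpha_l$. A \emph{mirror} is a hyperplane $\gamma=0$ with $\gamma\in\Gamma$. By (C2), the mirrors are locally finite in $\cC$.

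\begin{lem}\label{geom} --- {\rm(a)} Let $v\in\cH_\beta$, and let $\mu\ne-\beta$ be a lattice vector with $\mu(v)\le0\le\mu(\bar v)$. If $Q(\mu)=1$, then $\mu(v)>-\frac12$. If $Q(\mu)=2$, then $\mu(v)\ge-\frac12$.

{\rm(b)} The only mirrors which meet $C$ are the hyperplanes $v_i=v_l$, for leaves $i\ne l$.
\end{lem}

\begin{proof}
(a) Put $c=-\<\mu,\beta\>$. By \eqref{bar}, $\mu(v)\ge-c/4$, which suffices if $c\le Q(\mu)$. Otherwise $Q(\beta+\mu)=1+Q(\mu)-c\le0$, so $\beta+\mu$ does not vanish on $\cC$. It is non-negative at a point of the segment $[v,\bar v]$ where $\mu=0$. Hence it is positive at $v$.

(b) The walls of roots do not meet $C$. Any other mirror is the fixed hyperplane of $w\pi w^{-1}$, with $w\in W$ and $\pi$ a transposition of leaves. If it contains $v\in C$, then $w\pi w^{-1}\pi\in W$ maps $\pi v\in C$ to $v$. This element is therefore trivial, and $w\pi w^{-1}=\pi$.
\end{proof}

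\vskip5pt
{\bf The Euler product at a simple root.} A pole at $s_0=\frac12$ requires $b=1$ and $n_1\cdots n_r$ a square. A pole at $s_i=\frac12$ requires $a=1$ and $d$ a square. In both cases the residue symbols disappear. When the other variables have large real part, we get
\begin{equation}\label{simple}
\bR_{\alpha_j}(s)=\hf\,\mathbf e_j\prod_{p>2}g_{j,p}(s),\qquad g_{j,p}(s)=(1-t^2)\,\ff(s)\,\mathbf z\big|_{s_j=\frac12}.
\end{equation}
For $j=0$, the vector $\mathbf e_j$ is the indicator of $b=1$, and $\mathbf z=(1,1,0)^T$. For a leaf $j$, it is the indicator of $a=1$, and $\mathbf z=(1,0,1)^T$.

Let $C^j=\{v:v_j=0,\ v_l>0\text{ for }l\ne j\}$, and define
\[
U_j=\{v\in\cH_{\alpha_j}:\bar v\in C^j\},\qquad\Gamma_j=\{\gamma\in\Gamma:\ \<\gamma,\alpha_j\><0,\ \gamma>0\text{ on }C^j\}.
\]
By Lemma \ref{geom}(b), a mirror which cuts through $C^j$ is orthogonal to $\alpha_j$. So, for $v\in U_j$, the $\gamma\in\Gamma_j$ with $\gamma(v)<0$ are exactly the $\gamma\in\Gamma$ with $\gamma(v)<0<\gamma(\bar v)$.

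\begin{prop}\label{key} --- The function $g_{j,p}$ is holomorphic on $T(U_j)$. If $v\in U_j$ lies on no mirror, then, uniformly in $p$ and in $s$ with $\Re(s)=v$ and $s_j=\frac12$,
\[
g_{j,p}(s)\prod_{\gamma\in\Gamma_j,\ \gamma(v)<0}\big(1-p^{-1-\gamma(s)}\big)=1+O_v(p^{-1}).
\]
\end{prop}

\begin{proof}
We move $v$ into $\overline C$ by the following rule. If some leaf coordinate is negative, reflect in the most negative leaf. Otherwise, if the central coordinate is negative, reflect in the center. The process stops after finitely many steps. Throughout, $s_i$, $v_i$ and $x_i$ denote the coordinates of the \emph{current} point. Each $s_i$ is a root $\alpha$ evaluated at the original point. If $v_i<0$, then $\alpha$ is a positive root other than $\alpha_j$, so $\alpha(\bar v)>0$. By Lemma \ref{geom}(a), a negative coordinate exceeds $-\frac12$, and two negative leaf coordinates have sum at least $-\frac12$.

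If a step reflects in $i$, and $y$ is the new value of $x_i$, then $\ff(\text{old})=\ff(\text{new})M_i(y)$ with $t<|y|<1$. This proves holomorphy. From now on $v$ lies on no mirror. At each step we replace $\mathbf z=(z_0,z_1,z_2)^T$ by $(1-t^2y^{-2})M_i(y)\mathbf z$, so that $\mathbf z=O(1)$ throughout. The scalar here equals $1-p^{-1-2\alpha(s)}$, where $\alpha$ is the root being crossed. Let $F$ be the set of leaves reflected so far, together with $j$ if $j$ is a leaf.

\emph{Step 1: inequalities.} At every stage, for distinct $i,i'\in F$ and any leaf $l$,
\begin{equation}\label{ineq1}
v_i\le\hf,\qquad v_i-v_l\le\hf,\qquad v_i+v_{i'}\le\hf .
\end{equation}
This holds initially. A central step lowers all leaves by the same amount. A step at the leaf $l$ replaces $v_l$ by $-v_l>0$, and the new requirements are $-v_l\le\frac12$, $-v_l-v_m\le\frac12$ for $m\ne l$, and $v_i-v_l\le\frac12$. All three are already known.

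Just before a central step we also have, for $i\in F$ and any leaf $l$,
\begin{equation}\label{ineq2}
2|v_0|+v_i-v_l\le1 .
\end{equation}
This is clear if $l=i$. Let $l\ne i$. If $F\setminus\{i,l\}$ contains two leaves $m,m'$, then positivity of $\delta$ gives $2|v_0|<v_i+v_l+v_m+v_{m'}$. The left side of \eqref{ineq2} is then less than $(v_i+v_m)+(v_i+v_{m'})\le1$. Otherwise $|F|\le3$, so $\alpha_j$ and the root $\alpha$ about to be crossed lie in a subsystem of type $D_4$. Then $\<\alpha,\alpha_j\>\ge-1$, and \eqref{bar} gives $|v_0|<\frac14$, which again suffices.

\emph{Step 2: the vector $\mathbf z$.} We keep a list $\mathcal L$ of linear forms. If $j$ is a leaf, it starts with the $\alpha_l-\alpha_j$, for leaves $l\ne j$. Just before a step at a leaf $l$, we add the current forms $s_l+s_m$, for leaves $m\ne l$. In both cases we retain only the forms that are negative at $v$. Their values are at least $-\frac12$. Put $\|x\|=\max_{i\ge1}|x_i|$ and
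\[
D=t^2\sum_{i\in F}\ \sum_{m\ge1,\ m\ne i}\frac{x_m}{x_i}.
\]
We claim that at every stage
\begin{equation}\label{inv}
z_0+D=1+\sum_{\gamma\in\mathcal L}p^{-1-\gamma(s)}+O(t^2),\qquad z_1\ll\frac t{|x_0|},\qquad z_2=\sum_{i\in F}\frac t{x_i}+O\Big(\frac t{\|x\|}\Big).
\end{equation}
This holds initially, because $x_j=t$. Together with \eqref{ineq1}, it implies $z_0=1+O(t)$ and $z_2\ll1/\|x\|$. We mark values after a step with a prime.

At a leaf step $l$ we have $|x_l|=\|x\|$, $y=1/x_l$, $x_0'=x_0/y$ and $\|x'\|\le\|x\|$. The bound for $z_1'=y(1-t^2/y^2)z_1$ is immediate. Next,
\[
z_2'=(1-t^2)z_2+(t/y-ty)z_0=z_2+t/y+O\big(t/\|x\|+t^2/|y|\big).
\]
Here $t^2/|y|\le t/\|x'\|$, by \eqref{ineq1} after the step. The old term $t/x_l$ of $z_2$, if present, is absorbed in the error. Finally,
\begin{align*}
z_0'&=z_0+t^2(x_l-y)\sum_{i\in F\setminus\{l\}}\frac1{x_i}+O(t^2),\\
D'&=D-t^2(x_l-y)\sum_{i\in F\setminus\{l\}}\frac1{x_i}+t^2\sum_{m\ge1,\ m\ne l}x_lx_m+O(t^2).
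\end{align*}
Adding these two lines, we see that \eqref{inv} persists.

At a central step we have $y=1/x_0$ and $x_i'=x_i/y$, so $D$ is unchanged. Since $z_1\ll t|y|$, we get $z_0'=z_0+O(t^2)$ and $z_1'\ll t/|y|$. Also $z_2'=(1-t^2/y^2)\,yz_2$, where $yz_2$ has the required form. The extra terms $t^3/(y^2x_i')$ are $O(t/\|x'\|)$, by \eqref{ineq2}. This proves the claim.

At the last stage the point lies in $C$. By (A3), $\ff=(1,\,tx_0,\,t\sum_{i\ge1}x_i)+O(t^2)$ there, and so $\ff\mathbf z=z_0+D+O(t^2)$. Each term $p^{-1-\gamma(s)}$ in \eqref{inv} is $O(t)$. Therefore
\[
g_{j,p}(s)\prod_{\alpha\text{ crossed}}\big(1-p^{-1-2\alpha(s)}\big)\prod_{\gamma\in\mathcal L}\big(1-p^{-1-\gamma(s)}\big)=1+O(t^2).
\]

\emph{Step 3: identifying the factors.} Our steps form a gallery from $C$ to the chamber of $v$. We lead a test point through it, starting in $C$ near $\bar v$. In each chamber we put the leaf coordinates of the test point in the same order as those of $v$. By Lemma \ref{geom}(b), only changes in this order cross mirrors inside a chamber.

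If $j=0$, the initial order is already correct. If $j$ is a leaf, we raise its coordinate to the correct position, crossing the mirrors of the initial members of $\mathcal L$. A central step crosses one wall and preserves the order. At a leaf step, $l$ is the smallest coordinate, so we can cross its wall directly. We then raise it past those $m$ for which $v_l+v_m$ was negative, crossing exactly the mirrors just added to $\mathcal L$.

Every crossing makes a form negative which is negative at $v$, so no mirror is crossed twice. At the end, no mirror separates the test point from $v$. Thus the forms $2\alpha$ and the members of $\mathcal L$ are precisely the $\gamma\in\Gamma$ with $\gamma(v)<0<\gamma(\bar v)$, each taken once.
\end{proof}

\vskip5pt
{\bf Continuation of the residues.}

\begin{prop}\label{res} --- Each $\bR_\beta$ continues meromorphically to $T(\cH_\beta)$. Over any relatively compact open subset of $\cH_\beta$, it becomes moderate after multiplication by the equations of finitely many distinct mirrors.
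\end{prop}

\begin{proof}
First take $\beta=\alpha_j$, and work over $U_j$. Let $e\in C^j\cap\cC$ have all its non-zero coordinates equal to $1$. Any point of $U_j$ is interior to the convex hull of finitely many points $v+\kappa e$, where $\kappa>0$ and each $v\in U_j$ lies on no mirror. Let $\Gamma'$ be the finite set of $\gamma\in\Gamma_j$ which are negative at one of these $v$, and put
\[
h_p=g_{j,p}\prod_{\gamma\in\Gamma'}\big(1-p^{-1-\gamma}\big).
\]
This is a power series in the $x_l$, $l\ne j$, with constant term $1$, and it converges over $U_j$. By Proposition \ref{key}, $h_p-1\ll p^{-1}$ over each $v$. The Schwarz lemma in the variable $p^{-\kappa}$ gives $h_p-1\ll p^{-1-\kappa}$ over $v+\kappa e$. By the maximum principle, the same bound holds over the convex hull. There we obtain
\[
\prod_{p>2}g_{j,p}(s)=\prod_{\gamma\in\Gamma'}\big(1-2^{-1-\gamma(s)}\big)\zeta(1+\gamma(s))\cdot\prod_{p>2}h_p(s),
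\]
and the last product is holomorphic and bounded. This proves the assertion over $U_j$.

For general $\beta$, the sets $wU_j$ with $w\alpha_j=\beta$ are disjoint, open and convex, and their union is dense in $\cH_\beta$. Each meets $\cD$ in a non-empty convex set. Given $v\in wU_j$, choose a chamber $C'$ whose closure contains $v$. Follow a minimal gallery from $C$ to $C'$, and then one from $C'$ to $wC$. The arguments of the first are $\le0$ at $v$. Those of the second satisfy $\alpha(v)\ge0\ge\alpha(\bar v)$ and $\alpha\ne\beta$, so they are less than $\frac12$ at $v$, by Lemma \ref{geom}(a). Hence $\Psi$ is moderate near $v$, and \eqref{gallery} gives
\begin{equation}\label{transport}
\bR_\beta(s)=\Psi(s)\,\bR_{\alpha_j}(w^{-1}s).
\end{equation}
Different galleries of this kind give the same function, since they do so over $\cD$. The assertion therefore holds over every $wU_j$.

It also holds over $\cH_\beta\cap\cD$, provided every polar hyperplane $\beta'(s)=\frac12$ there meets one of the sets $wU_j$. If it did not, it would be a hyperplane $\alpha(\bar v)=0$. By \eqref{bar} this forces $\<\beta,\beta'\>=2$, so $Q(\beta-\beta')=0$, and then $\beta-\beta'$ cannot vanish on $\cC$. Finally, the union of $\cH_\beta\cap\cD$ and the $wU_j$ is connected, with convex hull $\cH_\beta$. We apply Bochner's theorem to its relatively compact connected open subsets.
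\end{proof}

For $\beta\in\Phi_k$, the function $kR_\beta(u)$ is the $(2,1)$-component of $\bR_\beta(s_\beta(u),u)$.

\begin{prop}\label{cancel} --- Let $B\subset\RR^r$ be open and convex, and let $\sigma\in\RR$. Suppose that $(\sigma,b)\in\cC$ and $s_\beta(b)\ne\sigma$, for all $b\in B$ and $\beta\in\bigcup_k\Phi_k$. Then, for entire $F$, the finite sum
\[
A_\sigma(u)=\sum_{\beta:\ \Re\,s_\beta(u)>\sigma}F(s_\beta(u),u)\,R_\beta(u)
\]
is holomorphic on $T(B)$.
\end{prop}

\begin{proof}
Let a mirror $\gamma=0$ meet $\cH_\beta$, let $\sigma_\gamma$ be the reflection in it, and put $\beta'=\sigma_\gamma\beta=\beta-c\gamma\in\Phi$. We claim that
\begin{equation}\label{opp}
\gamma\bR_\beta+\gamma\bR_{\beta'}=0\qquad\text{on}\quad\{\beta(s)=\hf,\ \gamma(s)=0\}.
\end{equation}
It suffices to check this over a real point $v$ of that set which lies on no other mirror. Take a minimal gallery from $C$ to a chamber whose closure contains $v$. Its matrix $\Psi$ is holomorphic near $v$ and transports both residues, so we may assume that $v\in\overline C$. By Lemma \ref{geom}(b), $\sigma_\gamma$ is then a simple reflection or a transposition of leaves. Thus $\bR_\beta(s)=\Psi(s)\bR_{\beta'}(\sigma_\gamma s)$, where $\Psi$ is now $\Psi_j(s_j)$ or $1$. In either case $\Psi=1$ on the mirror. Since $\sigma_\gamma$ negates $\gamma$, we obtain \eqref{opp}.

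Now let $\beta\in\Phi_k$. If $\beta'$ is negative or a leaf, then $Z$ has no pole along $\beta'(s)=\frac12$. In that case, and also if $\beta'=\beta$, equation \eqref{opp} shows that $R_\beta$ is regular along the mirror. Otherwise $\beta'\in\Phi_{k'}$ and $c\ne0$. Put $\Delta=s_{\beta'}(u)-s_\beta(u)$. Then $c\gamma=k'\Delta$ on the hyperplane of $\beta$, and $c\gamma=k\Delta$ on the hyperplane of $\beta'$. By \eqref{opp}, the two terms have opposite simple poles along $\Delta=0$. If this divisor meets $T(B)$, then $A_\sigma$ contains both terms or neither. So $A_\sigma$ has no polar divisor.
\end{proof}

\begin{prop}\label{nonzero} --- For every $k\ge1$ and $\beta\in\Phi_k$, the function $R_\beta$ is not identically zero.
\end{prop}

\begin{proof}
We first show that, for $0<\xi<\frac12$, the matrices $\Psi_j(\xi)$ have non-negative entries and positive diagonal. In this range $G_+>G_->0$. For $m\equiv1\pmod4$ we have $E(\xi,m)=E_0+E_1\chi_2(|m|)$, with $E_0>1>4^{-\xi}$ and $E_1>0$. Hence the coefficient of $\chi_{b'}(d)$ in $G(\xi,ad)$ is zero or has sign $(a,b')_\infty$. Likewise, the coefficient of $\chi_{a'}(n_1\cdots n_r)$ in $G(\xi,bn^*)$ is zero or has sign $(a',b)_\infty$. The trivial characters have positive coefficients. The factor $(a,b)_\infty$ in the definition of $\bZ$ removes these signs. Note also that the entry of $\Psi_0(\xi)$ linking $(a,b)=(1,1)$ to $(2,1)$ is $\frac12(G_++G_-)E_1>0$.

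Choose $v\in C\cap\cH_\beta$ lying in some $wU_j$, and take $C'=C$ in \eqref{transport}. At $s=v$, all arguments lie in $(0,\frac12)$. If $j=0$, the $(2,1)$-component of $\mathbf e_j$ is positive, hence so is that of $\Psi(v)\mathbf e_j$. If $j$ is a leaf, then $\Psi$ contains a factor $\Psi_0$ because $k\ge1$, and the same conclusion holds. The Euler product \eqref{simple} is not identically zero, since it converges absolutely when the other variables are large. So the $(2,1)$-component of \eqref{transport} is not identically zero.
\end{proof}

\section{Proofs of Main Theorems}\label{Proofs}

{\bf Proof of Theorem \ref{A}.} All but the last assertion follow from Propositions \ref{cont}, \ref{res} and \ref{nonzero}. Near $\Re(u)=0$, the sum over $\Phi_k$ equals $A_\sigma-A_{\sigma'}$, with $\sigma$ slightly below and $\sigma'$ slightly above $\frac1{2k}$. So Proposition \ref{cancel} completes the proof. \qed

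\vskip10pt
{\bf Proof of Theorem \ref{B}.} Put $h=\alpha_0+\sum\nu_i\alpha_i$ and $e=(\frac12-\nu_1,\dots,\frac12-\nu_r)$. With $|e|$ the Euclidean length,
\[
h(s)=\tau(s)-e\cdot u,\qquad|e|^2-\rho^2=Q(h)=1-\sum_i\nu_i(1-\nu_i)\ge\eta .
\]
Let $F(s)=\widehat V(s)X^{h(s)}$. By Mellin inversion,
\begin{equation}\label{mellin}
X^{-\frac12}S(X,\nu)=\frac1{(2\pi i)^{r+1}}\int Z(s)F(s)\,ds,
\end{equation}
where $\Re(u)$ is arbitrary and $\Re(s_0)$ is large.

Take $\varepsilon$ small, and put $\theta=\frac1{2K+2}+2\varepsilon$. For $\xi\ge0$, let $v(\xi)$ be the real point with leaf coordinates $\xi e$ and with $\tau=\theta+\xi|e|^2$. Then $h(v(\xi))=\theta$ for all $\xi$. Since $|e|>\rho$, the direction of this ray lies in $\cC$. Call $\sigma$ \emph{good at $\xi$} if $|\sigma-v_0(\xi)|<\varepsilon$ and $\sigma\ne s_\beta(\xi e)$ for all $\beta$. For good $\sigma$, the half-line $[\sigma,\infty)\times\{\xi e\}$ lies in $\cC$. It lies in $\cD$ once $\xi$ reaches a certain value $\xi_1$. By (C2), good values exist at every $\xi$, and each remains good in a neighborhood of $\xi$. Define
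\[
I(\xi,\sigma)=\frac1{(2\pi i)^r}\int_{\Re(u)=\xi e}A_\sigma(u)\,du .
\]
By Propositions \ref{res} and \ref{cancel}, the integrand is holomorphic and decays rapidly. Hence $I(\xi,\sigma)$ is locally constant in $\xi$.

If $\sigma$ and $\sigma'$ are both good at $\xi$, then $A_\sigma-A_{\sigma'}$ is holomorphic, and it involves only poles at which $\Re\,h(s)<\theta+\varepsilon$. We clear the denominators of the individual terms, apply Proposition \ref{res}, and divide again using Cauchy's formula on a small ball. This gives
\begin{equation}\label{jump}
I(\xi,\sigma)-I(\xi,\sigma')\ll X^{\theta+2\varepsilon}.
\end{equation}
Now take $\Re(u)=\xi_1e$ in \eqref{mellin}, and move $\Re(s_0)$ to a good value $\sigma$. By Proposition \ref{cont},
\[
X^{-\frac12}S(X,\nu)=I(\xi_1,\sigma)+O(X^{\theta+\varepsilon}).
\]
Cover $[0,\xi_1]$ by finitely many intervals, each having a common good value, and apply \eqref{jump} on their overlaps. We arrive at $I(0,\theta)+O(X^{\theta+2\varepsilon})$. When $\Re(u)=0$, the poles to the right of $\theta$ are those with $k\le K$. So $X^{1/2}I(0,\theta)=\sum_{k\le K}T_k(X,\nu)$, as required.

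The same contours serve for all $\nu$ in a small neighborhood, at the cost of a factor $X^\varepsilon$. Uniformity follows by compactness. If $\nu_i=\frac12$, then $e_i=0$ and the contour in $s_i$ never moves. We may therefore fix $s_i=0$ instead of integrating over it.

For the last assertion, let $\beta\in\Phi_k$ and $h=\beta/k$, so that $Q(h)=k^{-2}$. Here $0\le\beta_i\le k$, since $\beta$ and $\sigma_i\beta$ are positive roots. We prove slightly more: \emph{given a polynomial $\Pi$ not divisible by $\beta(s)-\frac12$, the function $V$ can be chosen so that $\widehat V=\Pi\,\widehat V_1$, with $V_1$ smooth and compactly supported.}

Since $|e|>\rho$, the form $h$ is negative along some ray in $\cC$. So there is a point $v\in\cD\cap\cC$ with $h(v)<0$, lying on no polar hyperplane. Moving $\Re(s_0)$ in \eqref{mellin} down to $v$ crosses finitely many poles, including that of $\beta$. Let $\Pi_1$ be the product of the factors $\beta'(s)-\frac12$ for the others. Take $\widehat V=\Pi\,\Pi_1\widehat V_0$, which amounts to applying a differential operator to a test function $V_0$. As $h=\frac1{2k}$ on the hyperplane of $\beta$, we find
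\[
X^{-\frac12}S(X,\nu)=\frac{X^{\frac1{2k}}}{(2\pi i)^r}\int_{\Re(u)=(v_1,\dots,v_r)}R_\beta(u)\,(\Pi\,\Pi_1\widehat V_0)(s_\beta(u),u)\,du+O(1).
\]
On this contour, $R_\beta\Pi\,\Pi_1$ is analytic and polynomially bounded. It is not identically zero, by Proposition \ref{nonzero}. The functions $\widehat V_0(s_\beta(u),u)$ run through all Mellin transforms of test functions in $r$ variables. Hence the integral is non-zero for some $V_0$. \qed

\vskip10pt
{\bf Proof of Theorem \ref{C}.} Write $f_p=\sum_lf_{p,l}(x_1,\dots,x_r)x_0^l$, and sum \eqref{Z} over $d_1$. This multiplies the term of each square-free $d_0$ by $\prod_pE_p(\chi_{2d_0}(p))$, where
\[
E_p(\pm1)=\prod_{i=1}^r(1\mp tx_i)\sum_{l\text{ even}}f_{p,l}(\pm x_1,\dots,\pm x_r)x_0^l,\qquad
E_p(0)=\frac1t\sum_{l\text{ odd}}f_{p,l}(x_1,\dots,x_r)x_0^{l-1}.
\]
Let $\Re(u)=0$ and $\Re(s_0)\ge\theta$, and write $E_p(\chi)=b_0+b_1\chi+b_2\chi^2$ for $\chi\in\{0,\pm1\}$. Condition (A3) at $v=(\theta/4,0,\dots,0)$ gives
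\[
b_0-1\ll p^{-1-\theta},\qquad b_1\ll p^{-\frac32-\theta},\qquad b_2\ll p^{-1-\theta}.
\]
Expanding the product, we obtain $Z(s)=\sum_\ell b(s;\ell)Z^*(s;\ell)$ for large $\Re(s_0)$. The coefficients are holomorphic in $\Re(s_0)>\theta$, and $\sum_\ell|b(s;\ell)|\,\ell_0^{1/2}\ell^{\theta/4}$ converges uniformly there. Under the hypothesis of the theorem, $\Pi(s)Z(s)$ therefore continues to $\Re(s_0)>\theta$, with polynomial growth.

Suppose that $\beta(s)-\frac12$ does not divide $\Pi$, for some $\beta\in\Phi_k$ with $\frac1{2k}>\theta$. Take $\nu_i=\beta_i/k$, and take $V$ as at the end of the previous proof. Then $|S(X,\nu)|\gg X^{\frac12+\frac1{2k}}$ for large $X$. On the other hand, we may take $\Re(u)=0$ in \eqref{mellin} and move $\Re(s_0)$ to $\theta+\varepsilon$. This gives $S(X,\nu)\ll X^{\frac12+\theta+\varepsilon}$, a contradiction. \qed

\end{document}
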